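\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}

\theoremstyle{definition}
\newtheorem{es}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\lie}{\mathfrak l}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}

\title[Smooth foliations on non-K\"ahler homogeneous manifolds]{The classification of smooth codimension one foliations on compact complex homogeneous manifolds}
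\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth holomorphic foliations of codimension one on all compact complex homogeneous manifolds, removing the K\"ahler hypothesis from Ghys' classification. If the normal bundle has Iitaka dimension at least two, then the foliation is transversely affine and comes from one of two explicit constructions on the cone over a rational homogeneous manifold. We also prove a structure theorem in arbitrary codimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The problem of describing the smooth codimension one foliations on compact complex homogeneous manifolds goes back to Ghys \cite{Ghys}, who gave a complete list when the manifold is K\"ahler. Still in the K\"ahler setting, Brunella \cite{Brunella} described singular codimension one foliations on tori, and Lo Bianco and Pereira \cite{LBP} studied smooth foliations of any codimension.

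Less is known without the K\"ahler hypothesis. Ghys' paper also treats non-K\"ahler spaces, notably nilmanifolds and other quotients of Lie groups by lattices, and foliations on Hopf manifolds are studied in \cite{Mall,CFF}. By a theorem of Cerveau, Lins Neto, Loray, Pereira and Touzet \cite[Corollary 1.2]{CLLPT}, a codimension one foliation on a compact homogeneous manifold either comes from the algebraic reduction or has a transverse projective structure with poles. This alternative does not say which structures occur, nor which of them give smooth foliations. Our purpose is to give the complete list.

On a homogeneous K\"ahler manifold, Bott's vanishing theorem forces the normal bundle to come from a curve. The following well-known example shows that this fails in general.

\begin{es}\label{E:hopf}
Let $X$ be the quotient of $\C^n\setminus\{0\}$ by $x\mapsto 2x$, and let $P$ be a homogeneous polynomial of degree $d$ which defines a smooth hypersurface in $\PP^{n-1}$. The level sets of $P$ induce a smooth foliation on $X$. Its normal bundle is the pull-back of $\OO_{\PP^{n-1}}(d)$, which has Iitaka dimension $n-1$.
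\end{es}

\subsection{Structure in arbitrary codimension}
Throughout the paper $X=G/H$ is compact, $G$ is a connected and simply connected complex Lie group, and $H$ is a closed complex subgroup. Gothic letters denote Lie algebras. The universal cover of $X$ is $\widetilde X=G/H^0$, where $H^0$ is the identity component of $H$. A \emph{homogeneous fibration} is a projection $\pi\colon X\to G/K$, where $K\supseteq H$ is a closed complex subgroup and $K/H$ is connected. The pull-back to $G$ of a foliation $\F$ on $X$ is denoted by $\tF$.

If $\F$ is smooth, there is a homogeneous fibration $\pi\colon X\to Y=G/K$ onto a projective manifold such that $\det N\F$ is the pull-back of an ample line bundle. As in \cite{LBP}, we call it the \emph{normal reduction} of $\F$. We have $Y=R\times A$, where $R$ is rational homogeneous and $A$ is an abelian variety. Example \ref{E:hopf} shows that the codimension of $\F$ does not bound the dimension of $R$.

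\begin{THM}\label{T:A}
Let $\F$ be a smooth foliation of codimension $q$ on $X$, with normal reduction $\pi\colon X\to G/K=R\times A$. Then
\begin{enumerate}
\item $\tF$ is invariant under right translations by $K$; and
\item $\dim A\le q$; and
\item if no leaf of $\F$ lies in a proper compact analytic subset, then $T\F+\ker d\pi$ is the common kernel of a space of holomorphic $1$-forms pulled back from $A$.
\end{enumerate}
\end{THM}

For the second item, we run Bott's argument in a cohomology group of $Y$ rather than of $X$, where the relevant classes may vanish. The proof is in Section \ref{S:structure}.

\subsection{Classification in codimension one}\label{S:list}
We now describe six families of foliations. In the last two, $\pi\colon X\to Y$ is a homogeneous fibration onto a rational homogeneous manifold of positive dimension, $M$ is an ample line bundle on $Y$, and $\widehat Y$ is the complement of the zero section in $M^*$. The group $G$ acts on $\widehat Y$, lifting its action on $Y$ and commuting with homotheties. Sections of $M$ are regarded as homogeneous functions of degree one on $\widehat Y$.

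\begin{enumerate}
\item \emph{Linear foliations.} These are defined by a nowhere vanishing integrable holomorphic $1$-form. Their leaves are the orbits of a codimension one subalgebra of $\g$.

\item \emph{Fibrations.} These are the homogeneous fibrations $X\to\PP^1$.

\item \emph{Turbulent foliations.} Let $\pi\colon X\to C=G/K$ be a homogeneous fibration onto a curve, let $\eta$ be a meromorphic $1$-form on $C$, and let $c\in\C$.
\begin{enumerate}
\item Suppose that $C$ is elliptic, with invariant form $dz$. Take a holomorphic $1$-form $\theta$ on $X$, non-zero on the fibers, such that $d\theta=c\,\theta\wedge\pi^*dz$. The foliation is defined by $\theta+\pi^*\eta$.
\item Suppose that $C=\PP^1$. Lift the action to a homomorphism $G\to\SL_2(\C)$ for which $K$ is the preimage of the upper triangular matrices, and let $x\colon G\to\C$ be the upper left entry. Take a holomorphic homomorphism $\mu\colon G\to\C$ such that $d\mu+c\,dx/x$ vanishes on $\h$ but not on $\kk$. The foliation is defined by $d\mu+c\,dx/x+\pi^*\eta$.
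\end{enumerate}

\item \emph{Foliations of Riccati type.} Let $\rho\colon G\to\PGL_2(\C)$ be a holomorphic homomorphism which is trivial on $H^0$, and let $\varphi\colon X\to\PP^1$ be a non-constant holomorphic map. The foliation is given by the level sets of
\[
f(g)=\rho(g)^{-1}\varphi(gH),
\]
which is required to be non-constant.

\item \emph{Foliations of Hopf type.} Suppose that $G$ is transitive on $\widehat Y$ and that $\pi$ lifts to an equivariant map $\psi\colon\widetilde X\to\widehat Y$. Let $P$ be a section of $M$ whose zero divisor is smooth and reduced. The foliation is given by the level sets of $f=P\circ\psi$.

\item \emph{Foliations of affine type.} Suppose that $G$ acts transitively on $\widehat Y\times\C$ by transformations
\[
g\cdot(x,t)=(g\cdot x,\;t+a_g(x)),\qquad a_g\in H^0(Y,M),
\]
and that $\pi$ lifts to an equivariant map $(\psi,\tau)\colon\widetilde X\to\widehat Y\times\C$. The foliation is given by the level sets of $f=\tau+a\circ\psi$, where $a=0$ if $\dim Y\ge2$, and $a$ is any meromorphic section of $M$ if $Y=\PP^1$.
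\end{enumerate}

Our main result states that there are no others.

\begin{THM}\label{T:B}
Each of the six constructions yields a smooth codimension one foliation on $X$. Conversely, let $\F$ be a smooth codimension one foliation on a compact complex homogeneous manifold $X$, with normal reduction $X\to Y$.
\begin{enumerate}
\item If $Y$ is a point, then $\F$ is linear.
\item If $Y$ is a curve, then $\F$ is a fibration, is turbulent, or is of Riccati or affine type.
\item If $\dim Y\ge2$, then $Y$ is rational and $\F$ is of Hopf or affine type over $Y$.
\end{enumerate}
\end{THM}

The general strategy, which is to fiber $X$ by means of the normal bundle and then to apply Lie's classification of vector fields in one variable, is due to Ghys. We claim no novelty for Theorem \ref{T:B} when $X$ is K\"ahler, parallelizable or a Hopf manifold. The main point here is to determine which transverse structures and which poles can occur over an arbitrary $Y$. We do this in Section \ref{S:codim1} by combining Kodaira's vanishing theorem with the action of $G$ on an associated $\PP^1$-bundle over $Y$.

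\subsection{Consequences}
The first item below is the substitute, on non-K\"ahler manifolds, for the bound given by Bott's theorem. The second applies, for instance, to Calabi--Eckmann manifolds.

\begin{COR}\label{C:C}
Let $\F$ be a smooth codimension one foliation on a compact complex homogeneous manifold $X$.
\begin{enumerate}
\item If $N\F$ has Iitaka dimension at least two, then $N\F$ is flat and $\F$ has a transverse affine structure without poles.
\item If $\pi_1(X)$ is finite, then $\F$ is a homogeneous fibration over $\PP^1$.
\end{enumerate}
\end{COR}

In Section \ref{S:examples} we show that both Hopf type and affine type occur with $Y$ of any positive dimension. The examples of affine type have all their leaves dense. On a homogeneous K\"ahler manifold, by contrast, such a foliation has trivial normal bundle \cite[Theorem C]{LBP}.

\section{Homogeneous manifolds and foliations}

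\subsection{Fibrations}
We use two classical results. Blanchard's lemma says that a holomorphic action of a connected complex Lie group descends through any proper surjective holomorphic map $p\colon Z\to Z'$ such that $p_*\OO_Z=\OO_{Z'}$; see \cite[Section 2.4]{Akhiezer}. The Borel--Remmert theorem \cite{BR} says that a projective homogeneous manifold is the product $R\times A$ of a rational homogeneous manifold and an abelian variety. By Blanchard's lemma, a connected group acting on this product acts on each factor.

For $\xi\in\g$, let $\xi^r$ and $\xi^l$ be the corresponding right and left invariant vector fields on $G$. The fields $\xi^r$ descend to $X$ and generate $TX$. The flow of $\xi^l$ consists of right translations. If $R_k$ is the right translation by $k$, then
\begin{equation}\label{E:translate}
(R_k)_*\xi^r=\xi^r,\qquad (R_k)_*\xi^l=(\Ad(k^{-1})\xi)^l.
\end{equation}

\subsection{Homogeneous line bundles}\label{S:bundles}
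Let $Y=G/K$ be projective and let $\alpha\colon K\to\C^*$ be a holomorphic character. We write $M_\alpha$ for the line bundle on $Y$ whose local sections are the functions $a$ on $G$ satisfying $a(gk)=\alpha(k)a(g)$. If $\alpha$ is trivial on $K^0$, then $M_\alpha$ is flat, hence numerically trivial. Evaluation of local sections at $g$ is a non-zero element $\psi(g)$ of $M_\alpha^*$. The map $\psi$ is $G$-equivariant, and $\psi(gk)=\alpha(k)\psi(g)$.

\begin{lemma}\label{L:rational}
If $M_\alpha$ is ample, then $Y$ is rational. If $Y$ is an elliptic curve, then $\deg M_\alpha=0$.
\end{lemma}
\begin{proof}
Write $Y=R\times A$. Since $H^1(R,\OO_R)=0$, the bundle $M_\alpha$ is the exterior product of line bundles on the two factors. Its isomorphism class is $G$-invariant, so the bundle on $A$ is invariant under all translations. An ample line bundle on an abelian variety is invariant under only finitely many translations. This proves the first claim. The second follows by applying the first to $M_\alpha$ and to its dual.
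\end{proof}

\subsection{The theorems of Bott and Lie}
A smooth foliation $\F$ on a complex manifold $Z$ is an involutive holomorphic subbundle $T\F\subset TZ$. Its normal bundle is $N\F=TZ/T\F$. Bott's theorem \cite{Bott} implies that $c_1(N\F)^{q+1}=0$ in complex cohomology, where $q$ is the codimension. The following theorem can be found in \cite[Chapter 2]{Olver}.

\begin{thm}[Lie]\label{T:lie}
Let $\lie\neq0$ be a finite dimensional complex Lie algebra of holomorphic vector fields on a disc. Near a general point there is a coordinate $w$ in which $\lie$ is one of
\[
\langle\partial_w\rangle,\qquad
\mathfrak{aff}=\langle\partial_w,w\partial_w\rangle,\qquad
\mathfrak{sl}_2=\langle\partial_w,w\partial_w,w^2\partial_w\rangle.
\]
\end{thm}

Every automorphism of $\mathfrak{aff}$ is induced by a unique element of the group $\Aff(\C)$ of affine maps of the $w$-line. Every automorphism of $\mathfrak{sl}_2$ is induced by a unique element of $\PGL_2(\C)$.

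\section{Structure of smooth foliations}\label{S:structure}

In this section $\F$ is a smooth foliation of codimension $q$ on $X=G/H$.

\subsection{The normal reduction}
We recall the construction from \cite[Corollary 2.2]{Ghys} and \cite[Proposition 3.2]{LBP}. The bundle $N\F$ is a quotient of $\g\otimes\OO_X$, so $\det N\F$ is globally generated. Let $\pi\colon X\to Y$ be the connected part of the Stein factorization of the morphism it defines. By Blanchard's lemma, $\pi$ is a homogeneous fibration onto a projective manifold $Y=G/K$. By construction $\det N\F=\pi^*L$ with $L$ ample.

\begin{lemma}\label{L:invariance}
There is a quotient bundle $\g\otimes\OO_Y\to\mathcal N$ whose pull-back is $\g\otimes\OO_X\to N\F$, and $\det\mathcal N=L$. The foliation $\tF$ is invariant under right translations by $K$, and the local sections of $\mathcal N$ are the $K$-invariant local sections of $N\tF$.
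\end{lemma}
\begin{proof}
The quotient $\g\otimes\OO_X\to N\F$ defines a map from $X$ to a Grassmannian, under which the Pl\"ucker bundle pulls back to $\pi^*L$. This map is therefore constant on the fibers of $\pi$, which are compact and connected. This gives $\mathcal N$, and $\det\mathcal N=L$ by the projection formula. For $g\in G$ we get
\[
T_g\tF=\{\xi^r(g)\;:\;\xi\in\ker(\g\to\mathcal N_{gK})\}.
\]
The remaining assertions follow from the first identity in \eqref{E:translate}.
\end{proof}

\subsection{The transverse algebra}\label{S:algebra}
For $\xi\in\kk$, let $\sigma_\xi\in H^0(G,N\tF)$ be the class of $\xi^l$. By Lemma \ref{L:invariance} the flow of $\xi^l$ preserves $\tF$. In any foliation chart, $\xi^l$ therefore projects to a vector field on the space of plaques, and this projection is a homomorphism of Lie algebras. Since $G$ is connected, its kernel is
\[
\kk_0=\{\xi\in\kk\;:\;\sigma_\xi=0\},
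\]
whatever the chart. This ideal contains $\h$, and by \eqref{E:translate} it is invariant under $\Ad(K)$. We call $\lie=\kk/\kk_0$ the \emph{transverse algebra} of $\F$. The group $K$ acts on $\lie$ by automorphisms, and $H^0$ acts trivially.

\subsection{Proof of Theorem \ref{T:A}}
The first item is part of Lemma \ref{L:invariance}.

For the second, cover $Y$ by open sets $U_i$ on each of which $\mathcal N$ is freely generated by $q$ elements $\xi_{i1},\dots,\xi_{iq}$ of $\g$. On $\pi^{-1}(U_i)$, let $\omega_i$ be the generator of $\det N^*\F\subset\Omega^q_X$ taking the value $1$ on these vector fields. Then $\omega_i=u_{ij}\omega_j$, where $(u_{ij})$ is a cocycle on $Y$ defining $L$.

By integrability we can write locally $d\omega_i=\beta_i\wedge\omega_i$, and $\beta_i$ is unique modulo $N^*\F$. It becomes unique if we require it to vanish on $\xi_{i1},\dots,\xi_{iq}$. With this choice $\beta_i$ is a holomorphic $1$-form on the whole of $\pi^{-1}(U_i)$, and
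\begin{equation}\label{E:bott}
d\log u_{ij}-\beta_i+\beta_j\in H^0(\pi^{-1}(U_i\cap U_j),N^*\F).
\end{equation}
Evaluate these forms on the vector fields coming from $\g$. The resulting functions are constant on the fibers of $\pi$. Hence $\beta_i$ gives a section of $\g^*\otimes\OO_Y$ over $U_i$, and the form \eqref{E:bott} gives a section of the subbundle $\mathcal N^*$.

Let $e\in H^1(Y,\g^*\otimes\OO_Y)$ be the image of $c_1(L)\in H^1(Y,\Omega^1_Y)$ under the transpose of $\g\otimes\OO_Y\to TY$. We have just shown that $e$ comes from $H^1(Y,\mathcal N^*)$. As $\mathcal N$ has rank $q$,
\[
e^{q+1}=0\quad\text{in}\quad H^{q+1}\big(Y,\textstyle\bigwedge^{q+1}\g^*\otimes\OO_Y\big).
\]
Fix $r\in R$ and identify $A$ with $\{r\}\times A$. The isotropy algebra $\g'\subset\g$ of $r$ surjects onto $H^0(A,TA)$, so $\Omega^1_A\to\g'^*\otimes\OO_A$ is a split injection of trivial bundles. Restricting the last identity to $A$ and to $\g'$, we get $c_1(L|_A)^{q+1}=0$ in $H^{q+1}(A,\Omega_A^{q+1})$. Since $L$ is ample, $\dim A\le q$.

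For the third item, consider the rank of the map $\kk\to N_g\tF$, $\xi\mapsto\sigma_\xi(g)$. By Section \ref{S:algebra} it is constant along the leaves of $\tF$ and invariant under right translations by $K$. The locus where it is not maximal thus descends to a proper compact analytic subset of $X$ which is a union of leaves. By hypothesis this subset is empty. Hence $T\tF$ and the fields $\xi^l$, $\xi\in\kk$, span a subbundle of $TG$. This subbundle is involutive and $K$-invariant, so it descends to a smooth foliation $\mathcal G$ on $Y$ with $T(\pi^*\mathcal G)=T\F+\ker d\pi$.

No leaf of $\mathcal G$ lies in a proper analytic subset of $Y$. By \cite[Theorem C]{LBP}, a smooth foliation with this property on a compact homogeneous K\"ahler manifold is the pull-back of a translation invariant foliation on the torus factor. This is the desired conclusion.
\qed

\section{Foliations of codimension one}\label{S:codim1}

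\subsection{Smoothness of the models}

\begin{lemma}\label{L:curve}
Let $C=G/K$ be a curve and let $\rho\colon K\to\PGL_2(\C)$ be a holomorphic homomorphism. Let $f\colon G\to\PP^1$ be a non-constant holomorphic map such that $f(gk)=\rho(k)^{-1}f(g)$. Then the level sets of $f$ define a smooth foliation on $G$.
\end{lemma}
\begin{proof}
Let $g\in G$, and choose a coordinate on $\PP^1$ in which $f(g)=0$. If $0$ is not fixed by $\rho(K^0)$, then $f$ is a submersion at $g$. Otherwise $f^{-1}(0)$ is the preimage of a discrete subset of the Riemann surface $G/K^0$. Near $g$ we then have $f=uz^m$, where $u$ is a unit and $z$ is a local coordinate on $C$. An $m$-th root of $f$ is a submersion defining the foliation.
\end{proof}

\begin{prop}\label{P:smooth}
The constructions of Section \ref{S:list} define smooth foliations on $X$.
\end{prop}
\begin{proof}
This is clear for linear foliations and fibrations.

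In the turbulent case the defining form is integrable. Over $\PP^1$ it descends to $X$, because it is invariant under right translations by $K$ and vanishes on $\xi^l$ for $\xi\in\h$. Over a small disc in $C$, it can be written as $\theta'+\pi^*\eta'$, where $\theta'$ is holomorphic and its restriction to each fiber has no zeros. For elliptic $C$ take $\theta'=\theta$: the fibers are the orbits of the ideal $\kk$, and $\theta(\xi^r)$ is constant for every $\xi$. For $C=\PP^1$ take $d\mu+c\,dx/x$ or $d\mu+c\,dy/y$, where $y$ is the lower left entry. Thus the form has no zeros away from the poles of $\eta'$. If $\eta'$ has a pole of order $m$ at $z=0$, then $z^m(\theta'+\pi^*\eta')$ is holomorphic and has no zeros along that fiber.

In the last three cases, regard $f$ as a map on $G$. We claim that it satisfies
\begin{equation}\label{E:equivariance}
f(gk)=\rho(k)^{-1}f(g)\qquad(g\in G,\ k\in K)
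\end{equation}
for a homomorphism $\rho\colon K\to\PGL_2(\C)$ which is trivial on $H^0$. In particular its level sets descend to $X$. For Riccati type this is immediate, with $X\to G/K$ given by the Stein factorization of $\varphi$. For Hopf type, homotheties commute with $G$ and act simply transitively on the fibers of $\widehat Y\to Y$. Therefore $\psi(gk)=\alpha(k)\psi(g)$ for a character $\alpha$, and $f(gk)=\alpha(k)f(g)$. For affine type, the same argument applies to the transformations
\begin{equation}\label{E:affaction}
(x,t)\longmapsto(\alpha x,\alpha t+\beta),\qquad(\alpha,\beta)\in\C^*\times\C,
\end{equation}
and gives $f(gk)=\alpha(k)f(g)+\beta(k)$.

Smoothness for Riccati type, and for affine type over $\PP^1$, now follows from Lemma \ref{L:curve}. For affine type with $a=0$, the map $f=\tau$ is a submersion. For Hopf type, $P$ is a submersion on $\widehat Y$: by Euler's identity where $P\ne0$, and by hypothesis where $P=0$.
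\end{proof}

From now until Section \ref{S:proofB}, $\F$ is a smooth foliation of codimension one whose normal reduction $\pi\colon X\to Y=G/K$ satisfies $\dim Y\ge1$. Thus $N\F=\pi^*L$ with $L=\mathcal N$ ample.

\subsection{Invariant hypersurfaces}
We say that a hypersurface of $Y$ is \emph{invariant} if its preimage in $X$ is a union of leaves.

\begin{lemma}\label{L:divisor}
If $\dim Y\ge2$, then $Y$ contains at most one irreducible invariant hypersurface $D$. Such a hypersurface is smooth, and $L\cong\OO_Y(D)$.
\end{lemma}
\begin{proof}
The preimage of $D$ is a compact leaf, so $D$ is smooth. The normal bundle of this leaf is the restriction of $N\F$, whence $L|_D\cong\OO_Y(D)|_D$. We obtain an exact sequence
\[
0\longrightarrow L^{-1}\longrightarrow L^{-1}(D)\longrightarrow\OO_D\longrightarrow0.
\]
Kodaira's theorem gives $H^1(Y,L^{-1})=0$, so the constant section $1$ of $\OO_D$ lifts. Hence $\OO_Y(D)\cong L(Z)$, where $Z$ is an effective divisor disjoint from $D$. Effective divisors on a projective homogeneous manifold are nef, so $D$ is ample. As $\dim Y\ge2$, it meets every hypersurface. This forces $Z=0$. It also gives uniqueness, since distinct leaves are disjoint.
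\end{proof}

We will apply the lemma to polar divisors. Suppose that $\Omega$ is a meromorphic $1$-form on $G$ which defines $\tF$, has empty zero divisor, and satisfies $R_k^*\Omega=\alpha(k)\Omega$ for a character $\alpha$ of $K$. Its polar divisor is the pull-back of a divisor $\Delta$ on $Y$. Evaluating $\Omega$ on $K$-invariant sections of $N\tF$ and using Lemma \ref{L:invariance}, we get an isomorphism
\begin{equation}\label{E:normal}
L\cong M_\alpha\otimes\OO_Y(\Delta).
\end{equation}

\subsection{Transverse algebra of dimension one}

\begin{prop}\label{P:abelian}
Suppose that $\dim\lie=1$. If $\dim Y=1$, then $\F$ is turbulent. If $\dim Y\ge2$, then $Y$ is rational and $\F$ is of Hopf type over $Y$.
\end{prop}
\begin{proof}
Let $\lambda$ be a linear form on $\kk$ with kernel $\kk_0$. There is a unique meromorphic $1$-form $\Omega$ on $G$ defining $\tF$ such that $\Omega(\xi^l)=\lambda(\xi)$ for all $\xi\in\kk$. Consider a foliation chart with transverse coordinate $u$, in which an element with $\lambda(\xi)=1$ projects to $v(u)\partial_u$. There $\Omega=du/v(u)$. Hence $\Omega$ is closed, has empty zero divisor, and its poles are leaves.

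By \eqref{E:translate} we have $R_k^*\Omega=\chi(k)\Omega$, where $\lambda\circ\Ad(k^{-1})=\chi(k)\lambda$. Since $\lie$ is abelian, $\chi$ is trivial on $K^0$. By \eqref{E:normal}, $L$ is numerically equivalent to the divisor $\Delta$ of poles, whose support is invariant.

\smallskip
\emph{Suppose that $\dim Y\ge2$.} Since $L$ is ample, $\Delta\ne0$. Lemma \ref{L:divisor} shows that $\Delta=mD$ with $D$ smooth and $L\cong\OO_Y(D)$. Thus $m=1$.

Let $\widetilde D$ be the preimage of $D$ in $G$. It is connected. Indeed, $G\to G/K^0$ has connected fibers, $G/K^0$ is the universal cover of $Y$, and $\pi_1(D)\to\pi_1(Y)$ is surjective by the Lefschetz theorem. The residue of $\Omega$ along $\widetilde D$ is therefore a non-zero constant. After rescaling $\lambda$ we may assume that it is $1$. Comparing the residues of $\Omega$ and $R_k^*\Omega$, we get $\chi=1$.

Because $G$ is simply connected, $P=\exp\int\Omega$ is a well-defined holomorphic function on $G$, with divisor $\widetilde D$. It satisfies $P(gk)=\alpha(k)P(g)$, where $\alpha$ is a character with differential $\lambda$. So $P$ is a section of $M_\alpha$ with divisor $D$. In particular $M_\alpha$ is ample, and $Y$ is rational by Lemma \ref{L:rational}. Since $\lambda\ne0$ and $\lambda(\h)=0$, we have $\alpha(K)=\C^*$ and $\alpha(H^0)=1$. The map $\psi$ of Section \ref{S:bundles} is thus an equivariant surjection $\widetilde X\to\widehat Y$, and $\F$ is of Hopf type.

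\smallskip
\emph{Suppose that $Y$ is an elliptic curve.} Then $K$ is the kernel of the action on $Y$, and $\kk$ is an ideal of $\g$. For $\xi\in\kk$, the function
\[
\Omega(\xi^r)(g)=\lambda(\Ad(g^{-1})\xi)
\]
is a holomorphic section of $M_\chi$. These sections are not all zero, and $\deg M_\chi=0$. Hence they are constant multiples of one nowhere vanishing section $a$. The form $da/a$ descends to a holomorphic form $c\,dz$ on $Y$.

The form $\omega=\Omega/a$ is $K$-invariant, descends to $X$, and satisfies $d\omega=c\,\omega\wedge\pi^*dz$. It is constant on $\xi^r$ for each $\xi\in\kk$. Choose $\zeta\in\g$ inducing $\partial_z$ on $Y$. The function $\omega(\zeta^r)$ is $K$-invariant, so it is a meromorphic function $b$ on $Y$. Then $\theta=\omega-\pi^*(b\,dz)$ is constant on $\xi^r$ for every $\xi\in\g$, and is therefore holomorphic. It is non-zero on the fibers and $d\theta=c\,\theta\wedge\pi^*dz$. So $\F$ is turbulent.

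\smallskip
\emph{Suppose that $Y=\PP^1$.} Then $K$ is connected and $\chi=1$. Let $\mathfrak n$ be the kernel of $\g\to\mathfrak{sl}_2$. By Levi's theorem $\g=\mathfrak n\rtimes\mathfrak s$ with $\mathfrak s\cong\mathfrak{sl}_2$, and $\kk=\mathfrak n\rtimes\mathfrak b$ for a Borel subalgebra $\mathfrak b\subset\mathfrak s$.

The form $\lambda$ vanishes on $[\kk,\kk]$. Thus $\lambda|_{\mathfrak n}$ is a vector of the finite dimensional $\mathfrak s$-module $\mathfrak n^*$ which is annihilated by $\mathfrak b$, and hence by $\mathfrak s$. Its extension by zero on $\mathfrak s$ vanishes on $[\g,\g]$, so it is the differential of a homomorphism $\mu\colon G\to\C$. On $\kk$, the difference $\lambda-d\mu$ vanishes on $\mathfrak n+[\mathfrak b,\mathfrak b]$, so it equals $c\,dx/x$ for some $c\in\C$. The meromorphic form $\Omega-d\mu-c\,dx/x$ is $K$-invariant and vanishes on the fibers of $G\to\PP^1$. It is therefore the pull-back of a meromorphic form $\eta$ on $\PP^1$, and $\F$ is turbulent.
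\end{proof}

\subsection{Non-abelian transverse algebra}
Suppose now that $\dim\lie\ge2$. Choose a small foliation chart and a transverse coordinate $w$ as in Theorem \ref{T:lie}. This identifies $\lie$ with $\mathfrak{aff}$ or $\mathfrak{sl}_2$. For $\xi\in\kk$, let $\bar\xi$ be the corresponding vector field on $\PP^1$.

\begin{lemma}\label{L:developing}
The coordinate $w$ extends to a holomorphic map $f\colon G\to\PP^1$, constant on the leaves of $\tF$, such that $df(\xi^l)=\bar\xi\circ f$ for all $\xi\in\kk$. This map satisfies \eqref{E:equivariance} for a holomorphic homomorphism $\rho$ which is trivial on $H^0$. The image of $\rho$ is $\Aff(\C)$ if $\lie=\mathfrak{aff}$, and $\PGL_2(\C)$ if $\lie=\mathfrak{sl}_2$.
\end{lemma}
\begin{proof}
Let $\sigma_0$ and $\sigma_1$ be the sections of $N\tF$ corresponding to $\partial_w$ and $w\partial_w$, and put $f=\sigma_1/\sigma_0$. In every foliation chart $f$ is a meromorphic function of the transverse coordinate. It is therefore a holomorphic map to $\PP^1$, constant on leaves. In the chosen chart $f=w$. Hence $df(\xi^l)=\bar\xi\circ f$ holds there, and everywhere by analytic continuation.

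For $k\in K$, let $\rho(k)$ be the element of $\Aff(\C)$, respectively $\PGL_2(\C)$, which induces the automorphism $\Ad(k)$ of $\lie$. The homomorphism $\rho$ is surjective, since $K^0$ induces all inner automorphisms, and it is trivial on $H^0$.

For general $g\in G$, the field $\xi^l$ is tangent to $\tF$ at $g$ exactly when $\bar\xi$ vanishes at $f(g)$. By \eqref{E:translate} and Lemma \ref{L:invariance}, $\xi^l$ is tangent to $\tF$ at $gk$ exactly when $(\Ad(k)\xi)^l$ is tangent to $\tF$ at $g$. So for fixed $k$ and general $g$, the points $f(gk)$ and $\rho(k)^{-1}f(g)$ have the same isotropy algebra in $\lie$. They are therefore equal, and \eqref{E:equivariance} follows by continuity.
\end{proof}

Let $Q\to Y$ be the $\PP^1$-bundle obtained from $G\times\PP^1$ by identifying $(g,w)$ with $(gk,\rho(k)^{-1}w)$. The group $G$ acts on $Q$, and $f$ defines a holomorphic section $s\colon Y\to Q$.

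\begin{lemma}\label{L:product}
If $Y$ is a curve and the bundle $Q$ is trivial, then $\F$ is of Riccati type.
\end{lemma}
\begin{proof}
By Blanchard's lemma, $G$ acts on the second factor of $Q=Y\times\PP^1$. Identify this factor with the fiber over $eK$. The action then extends $\rho$ to a homomorphism on $G$, and the class of $(g,w)$ is the point $(gK,\rho(g)w)$. The section $s$ is the graph of a map $\varphi\colon Y\to\PP^1$, so that $f(g)=\rho(g)^{-1}\varphi(gK)$. If $\varphi$ were constant, $\tF$ would be invariant under all right translations, and $L$ would be trivial. So $\varphi$ is not constant.
\end{proof}

\begin{prop}\label{P:sl2}
If $\lie=\mathfrak{sl}_2$, then $Y$ is a curve and $\F$ is of Riccati type.
\end{prop}
\begin{proof}
Since $\rho(K)$ is transitive on $\PP^1$, the manifold $Q$ is homogeneous. The identity $df(\xi^l)=\bar\xi\circ f$ shows that $f$ is a submersion. Thus $df$ is a $K$-equivariant isomorphism from $N\tF$ to $f^*T\PP^1$. In other words, the normal bundle of $s(Y)$ in $Q$ is $L$. The complement of $s(Y)$ is then a bundle of affine lines whose associated line bundle is $L^{-1}$.

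If $\dim Y\ge2$, this affine bundle has a section, because $H^1(Y,L^{-1})=0$. The image of the section is a compact submanifold of $Q$ with normal bundle $L^{-1}$. This is impossible, since $TQ$ is globally generated.

So $Y$ is a curve and $Q$ is a homogeneous ruled surface. By the Borel--Remmert theorem $Q$ is the product of $\PP^1$ with a rational or elliptic curve. Every ruling of such a surface is a trivial bundle, and Lemma \ref{L:product} applies.
\end{proof}

\begin{prop}\label{P:aff}
Suppose that $\lie=\mathfrak{aff}$. Then either $Y$ is rational and $\F$ is of affine type over $Y$, or $Y$ is a curve and $\F$ is of Riccati type.
\end{prop}
\begin{proof}
Write $\rho(k)^{-1}w=\alpha(k)w+\beta(k)$ and put $M=M_\alpha$. Since $\rho(K)=\Aff(\C)$, the group $G$ has exactly two orbits in $Q$. One is the section at infinity $Q_\infty$, which has normal bundle $M^{-1}$. The other is a bundle $Q^\circ$ of affine lines with associated line bundle $M$. In particular $Q^\circ$ has no $G$-invariant section.

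The poles of $f$ are the pull-back of a divisor $\sum n_iD_i$ on $Y$, where $n_i>0$ and the $D_i$ are irreducible and invariant. Since $\partial_w\in\lie$, the form $df$ has no zeros away from these poles. By \eqref{E:normal},
\begin{equation}\label{E:poles}
L\cong M\otimes\OO_Y\Big(\sum(n_i+1)D_i\Big).
\end{equation}

\smallskip
\emph{If $\dim Y\ge2$, then $f$ has no poles.} Otherwise Lemma \ref{L:divisor} shows that the polar divisor is $nD$, with $n\ge1$ and $L\cong\OO_Y(D)$. Then \eqref{E:poles} gives $M\cong L^{-n}$. Hence $H^0(Y,M)=0$, and $H^1(Y,M)=0$ by Kodaira's theorem. So $Q^\circ$ has exactly one section. This section is $G$-invariant, a contradiction.

Consequently $M\cong L$ is ample when $\dim Y\ge2$. It remains to treat the following three cases.

\smallskip
\emph{Suppose that $M$ is ample.} Then $Y$ is rational, by Lemma \ref{L:rational}. The bundle $Q^\circ$ has a holomorphic section: we take $s$ if $\dim Y\ge2$, and we use $H^1(\PP^1,M)=0$ otherwise. This section is a holomorphic function $\tau\colon G\to\C$ with $\tau(gk)=\alpha(k)\tau(g)+\beta(k)$.

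With $\psi$ as in Section \ref{S:bundles}, consider $(\psi,\tau)\colon G\to\widehat Y\times\C$. It converts right translations by $K$ into the transformations \eqref{E:affaction}. All of these transformations occur, and they act simply transitively on the fibers over $Y$. Thus $(\psi,\tau)$ identifies $G/\ker\rho$ with $\widehat Y\times\C$. It factors through $\widetilde X$, because $H^0\subset\ker\rho$.

For fixed $g'\in G$, the function $g\mapsto\tau(g'g)-\tau(g)$ is a holomorphic section $a_{g'}$ of $M$. So $g'$ acts on $\widehat Y\times\C$ by $(x,t)\mapsto(g'\cdot x,t+a_{g'}(x))$. Finally, $a=f-\tau$ is a meromorphic section of $M$, and it is zero if $\dim Y\ge2$. Hence $\F$ is of affine type.

\smallskip
\emph{Suppose that $Y=\PP^1$ and $\deg M\le0$.} A section of $Q$ with negative self-intersection would be $G$-invariant, hence equal to $Q_\infty$. But $Q_\infty^2=-\deg M\ge0$. So $Q=\PP^1\times\PP^1$, and Lemma \ref{L:product} applies.

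\smallskip
\emph{Suppose that $Y$ is an elliptic curve.} Let $\mathcal V$ be the bundle on $Y$ of affine vector fields on the fibers of $Q^\circ$. Taking linear parts gives an exact sequence
\[
0\longrightarrow M\longrightarrow\mathcal V\longrightarrow\OO_Y\longrightarrow0.
\]
By Lemma \ref{L:rational}, $\deg\mathcal V=0$. The ideal $\kk$ acts on $Q$ by vertical vector fields. These generate $\mathcal V$ at $eK$, hence everywhere by homogeneity. A globally generated bundle of degree zero is trivial, so $\mathcal V$ is trivial. It follows that $M$ is trivial and that $\mathcal V$ has a section with linear part $1$. The zeros of this vector field form a section of $Q^\circ$. Therefore $Q$ is trivial, and Lemma \ref{L:product} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}\label{S:proofB}
The first assertion is Proposition \ref{P:smooth}. For the converse, if $Y$ is a point then $N\F$ is trivial and $\F$ is linear. Suppose that $\dim Y\ge1$.

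If $\lie=0$, then the fibers of $G\to Y$ are tangent to $\tF$. By Lemma \ref{L:invariance}, $\F$ is the pull-back of a smooth codimension one foliation on $Y$ with normal bundle $L$. Bott's theorem gives $c_1(L)^2=0$. As $L$ is ample, $Y$ is a curve and $L=TY$. So $Y=\PP^1$ and $\F$ is the fibration $\pi$.

If $\lie\neq0$, then by Theorem \ref{T:lie} one of Propositions \ref{P:abelian}, \ref{P:sl2} and \ref{P:aff} applies.
\qed

\subsection{Proof of Corollary \ref{C:C}}
The Iitaka dimension of $N\F$ is $\dim Y$. If it is at least two, then by Theorem \ref{T:B} and the proof of Proposition \ref{P:smooth} the foliation is defined on $\widetilde X$ by a submersion $f\colon\widetilde X\to\C$ on which deck transformations act by affine maps. This is a transverse affine structure, and $df$ defines a flat structure on $N^*\F$.

Suppose now that $\pi_1(X)$ is finite, so that $\widetilde X$ is compact. Hopf type and affine type are excluded, since $\widehat Y$ is not compact. A turbulent foliation over $\PP^1$ would give a non-constant holomorphic function on $\widetilde X$, namely $\mu$ if $c=0$ and $xe^{\mu/c}$ if $c\ne0$.

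The conjugates of $\h$ span an ideal of $\g$. Let $J$ be the corresponding connected normal subgroup. Since $G$ is simply connected, $J$ is closed and $G/J$ is simply connected. Being an image of $\widetilde X$, the group $G/J$ is also compact, hence a complex torus. Therefore $J=G$.

A holomorphic $1$-form on $X$ is constant on each $\xi^r$, and the resulting linear form on $\g$ vanishes on all conjugates of $\h$. So $X$ has no non-zero holomorphic $1$-forms. This excludes linear foliations and fibrations onto elliptic curves, and with them the remaining turbulent foliations. For Riccati type, $\rho$ is trivial on $J=G$, so that $f=\varphi$. Then $\F$ is given by the Stein factorization of $\varphi$, which is a homogeneous fibration over $\PP^1$.
\qed

\section{Further examples}\label{S:examples}

\subsection{Hopf type over any rational homogeneous manifold}
Let $Y$ be a rational homogeneous manifold of positive dimension and let $M$ be an ample line bundle on it. The quotient $X$ of $\widehat Y$ by the homothety of ratio $2$ is compact and homogeneous. Since $M$ is very ample, a general section $P$ has a smooth zero divisor and defines a foliation of Hopf type on $X$. The form $dP$ identifies its normal bundle with the pull-back of $M$. Hence every polarized rational homogeneous manifold occurs as the normal reduction of a smooth codimension one foliation.

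\subsection{Riccati type with dense leaves}
Let $\Gamma\subset\SL_2(\C)$ be a cocompact lattice, let $X=\PP^1\times\SL_2(\C)/\Gamma$, and let $\varphi\colon\PP^1\to\PP^1$ have degree $d\geq 1$. The map $f(y,g)=g^{-1}\varphi(y)$ is a submersion from $\PP^1\times\SL_2(\C)$ to $\PP^1$ with connected fibers. It defines a foliation of Riccati type whose normal bundle is the pull-back of $\OO_{\PP^1}(2d)$. Every orbit of $\Gamma$ in $\PP^1$ is dense, so every leaf is dense.

\subsection{Affine type with normal reduction of any dimension}
We use the manifolds constructed by Snow and Winkelmann \cite{SW} in their study of large automorphism groups. Fix $n\ge1$. Let $S=\SL_2(\C)^n$, let $B\subset S$ be the product of the upper triangular subgroups, and let $W$ be the exterior tensor product of $n$ copies of $\operatorname{Sym}^2\C^2$. Put
\[
G=W\rtimes S,\qquad K=W\rtimes B,\qquad Y=G/K=(\PP^1)^n.
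\]
Let $W_0=\ker\ell$ be the $B$-invariant hyperplane of $W$. If $a_1,\dots,a_n$ are the upper left entries of $b\in B$, then $\ell(b^{-1}v)=\alpha(b)\ell(v)$, where $\alpha(b)=(a_1\cdots a_n)^2$. Thus
\[
K/W_0\cong\C^{n+1}\rtimes(\C^*)^n,
\]
where the first coordinate of $\C^{n+1}$ is $\ell$, and the torus acts diagonally with characters $\alpha^{-1},a_1^2,\dots,a_n^2$.

Choose a totally real number field of degree $n+1$, with ring of integers $O$ and embeddings $\sigma=(\sigma_0,\dots,\sigma_n)$. Then $\Lambda=\sigma(O)+i\,\sigma(O)$ is a lattice in $\C^{n+1}$. Embed the group $U$ of totally positive units in $(\C^*)^n$ by $a_j=\sigma_j(u)^{1/2}$ for $1\le j\le n$. By Dirichlet's theorem the image is discrete and cocompact. Since $u$ has norm one, it acts on $\C^{n+1}$ as multiplication by $\sigma(u)$, and so preserves $\Lambda$. Let $H$ be the preimage of $\Lambda\rtimes U$ in $K$. Then $X=G/H$ is compact of dimension $3n+1$.

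Define $f\colon G\to\C$ by $f(v,s)=\ell(s^{-1}v)$. This is a submersion with connected fibers, and for $k=(v',b)\in K$ we have
\[
f(gk)=\alpha(b)\big(f(g)+\ell(v')\big).
\]
As $H^0=W_0$, the level sets of $f$ define a smooth foliation $\F$ on $X$. The form $df$ identifies $N\F$ with the pull-back of $M_\alpha=\OO(2,\dots,2)$. So the normal reduction is $X\to(\PP^1)^n$, the transverse algebra is $\mathfrak{aff}$, and the proof of Proposition \ref{P:aff} shows that $\F$ is of affine type. The group $H$ acts on the values of $f$ through a group containing the translations by $\sigma_0(O)+i\,\sigma_0(O)$. These are dense in $\C$, so every leaf of $\F$ is dense in $X$.

\end{document}
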